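\documentclass{amsart}
\usepackage{amssymb}
\title[Macdonald's eigenvalue problem for arbitrary weights]
{Integral representations of eigenfunctions of Macdonald's operator of type $C_n$ for arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\allowdisplaybreaks
\begin{document}

\begin{abstract}
Mimachi expressed the one-row eigenfunctions of Macdonald's $q$-difference operator of type $C_n$ by a $q$-Jordan-Pochhammer integral. We extend his theorem to any number $m\le n$ of rows and to complex weights. For $t=q^k$ with $k$ a positive integer, and for generic weights, we give cycles that produce $2^mn!/(n-m)!$ independent eigenfunctions. For all $0<q,t<1$, every Macdonald polynomial of type $C_n$ is shown to be an integral of an explicit product in which the partition occurs only through a monomial. The number of integration variables depends on $m$ alone.
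\end{abstract}
\maketitle

\section{Introduction}

For the root system $C_n$ with equal parameters, the $q$-difference operator of Macdonald \cite{Mac1} is
$$E=\sum_{a\in\{\pm1\}^n}\ \prod_{1\le i\le j\le n}
\frac{1-ty_i^{a_i}y_j^{a_j}}{1-y_i^{a_i}y_j^{a_j}}\;T_y^{a/2},$$
where $T_y^{a/2}$ replaces each $y_i$ by $q^{a_i/2}y_i$. For $t$ a positive integral power of $q$, Mimachi \cite{Mi1} proved that the integral of
\begin{equation}\label{mim}
x^\lambda\prod_{i=1}^n\frac{(ty_i/x;q)_\infty(ty_i^{-1}/x;q)_\infty}{(y_i/x;q)_\infty(y_i^{-1}/x;q)_\infty}\,\frac{dx}x
\end{equation}
over any cycle is an eigenfunction of $E$, and that one cycle gives the Macdonald polynomial of weight $(\lambda,0,\dots,0)$.

Our purpose is to remove the restriction to one row. To a weight $(\lambda_1,\dots,\lambda_m)$, $m\le n$, we attach a form of degree $m(m+1)/2$ whose integral over any cycle is an eigenfunction. Particular cycles give independent solutions, and a torus gives the Macdonald polynomial. With auxiliary variables the last integral takes the shape of \eqref{mim}. Its integrand is then a monomial depending on $\lambda$, times a product that does not depend on $\lambda$ and is rational when $t$ is a positive integral power of $q$.\smallskip

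We write $P_\mu(y)$ for the Macdonald polynomial of type $C_n$ indexed by a partition $\mu$ with at most $n$ parts. It is the Weyl-invariant Laurent polynomial with leading term $y^\mu$ in the dominance order that satisfies
$$EP_\mu=c_\mu P_\mu,\qquad c_\mu=\prod_{i=1}^n\bigl(q^{-\mu_i/2}+q^{\mu_i/2}t^{n+1-i}\bigr).$$
The same formula defines $c_\mu$ for complex $\mu$. Shorter sequences are padded with zeros.\medskip

In type $A$, integrals of the shape \eqref{mim} exist for all weights \cite{AOS,MN}. In type $C$ and for Koornwinder polynomials, the one-row case was developed in \cite{KNS,HNS}. Rectangular partitions were treated in \cite{Mi2}, by an integral whose dimension grows with the partition. For general partitions there are Okounkov's binomial formula \cite{O}, the branching rule \cite{DE}, combinatorial formulas (see \cite{CGR}), and Rains' construction \cite{R2} by a string of difference and integral operators whose length grows with $\lambda_1$. Non-polynomial eigenfunctions at integral coupling were constructed by Chalykh \cite{Cha}; see \cite[\S9]{HS} and \cite{BMP} for conjectures and recent discussion of explicit formulas. We know of no earlier integral of the shape \eqref{mim} for general weights in type $C$.

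Our construction uses several known ideas. The Cauchy kernel relating Koornwinder operators of different ranks is due to Komori, Noumi and Shiraishi \cite{KNS}, after Ruijsenaars; see also \cite{Mas}. Lemma 1 is its version for $E$, and \eqref{cauchy} is a case of Rains' Cauchy identity \cite[\S7]{R1}. Our kernel $R$ comes from a vanishing integral of Rains and Vazirani \cite{RV}. Rains and Warnaar \cite{RW} identified its terminating cases with rectangular Macdonald polynomials of type $D$. The point of this paper is that $R$, taken in $j+(j-1)$ variables, raises the rank by one and supplies a free spectral parameter, so that the construction can be iterated.

We do not treat unequal parameters, for which we have no factorized formula for $R$. Nor do we claim that our number of variables is minimal.\medskip

In what follows $0<q<1$ and $t=q^k$ with $k>0$ real. We abbreviate $(a;q)_l$ to $(a)_l$ and put $p=(q/t)^{1/2}$.

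\section{An iterated integral}

For $x=(x_1,\dots,x_j)$ and a second list of variables $z$, put
\begin{gather*}
[x]=x_1\cdots x_j,\qquad d^*x=\frac1{j!}\prod_a\frac{dx_a}{2\pi\sqrt{-1}\,x_a},\qquad
\Pi(x,z)=\prod_{a,b}\frac{(tx_az_b)_\infty}{(x_az_b)_\infty},\\
\Delta(x)=\prod_{a\ne b}\frac{(x_a/x_b)_\infty}{(tx_a/x_b)_\infty},\qquad
\Omega(x)=\prod_{a<b}(1-x_ax_b)\frac{(qx_ax_b/t)_\infty}{(tx_ax_b)_\infty}.
\end{gather*}
Let $y^\pm=(y_1,y_1^{-1},\dots,y_n,y_n^{-1})$, and let $P^A_\mu$ denote the Macdonald polynomial of type $A$ \cite[Ch.~VI]{Mac2}. For a partition $\nu$ write $\nu^2=(\nu_1,\nu_1,\nu_2,\nu_2,\dots)$. Set
$$\phi(z)=\frac{(qz/t)_\infty}{(z)_\infty},\qquad
\beta_\nu=\prod_{\square\in\nu}\frac{1-q^{a(\square)}t^{2l(\square)+1}}{1-q^{a(\square)+1}t^{2l(\square)}},$$
where $a(\square)$ and $l(\square)$ are the arm and leg lengths.

Fix $1\le m\le n$ and $\lambda\in\mathbb C^m$, and put $U_a=q^{\lambda_a}t^{n+1-a}$. We take the rows of $\lambda$ alternately from the top and from the bottom:
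$$\begin{array}{c|ccccc}
j&m&m-1&m-2&m-3&\cdots\\ \hline
\tau(j)&1&m&2&m-1&\cdots\\
\epsilon_j&-1&1&-1&1&\cdots\\
L_j&\lambda_1&\lambda_1-\lambda_m&\lambda_2-\lambda_m&\lambda_2-\lambda_{m-1}&\cdots
\end{array}$$
Thus $L_j=\epsilon_j(\lambda_{\tau(j+1)}-\lambda_{\tau(j)})$, where $\lambda_{\tau(m+1)}=0$. For $1\le i<j$ define
$$\begin{array}{lll}
p_j=p,&q^{\alpha_{ji}}=U_{\tau(j)}^2\,t^{2(j-i)}&\text{if }\epsilon_j=1,\\[2pt]
p_j=1,&q^{\alpha_{ji}}=U_{\tau(j)}^2\,t^{1-2(j-i)}&\text{if }\epsilon_j=-1.
\end{array}$$
For a list $X$ of $2j-1$ variables let
\begin{equation}\label{Rj}
R_j(X)=\sum_{\ell(\nu)<j}\beta_\nu\prod_{i=1}^{j-1}\phi(q^{\alpha_{ji}+\epsilon_j\nu_i})\;P^A_{\nu^2}(p_jX).
\end{equation}
In particular $R_1=1$. If $k$ is an integer, then $\phi$ is a polynomial and $R_j$ is a rational function (Lemma 3). For other $k$ we assume in Theorems 1 and 3 that no pole of $\phi$ occurs in \eqref{Rj}. For a partition $\lambda$ this can fail only if $k$ is rational. Theorem 4 needs no such assumption.

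Let $x^{(j)}=(x^{(j)}_1,\dots,x^{(j)}_j)$ for $1\le j\le m$. Our form is
\begin{equation}\label{Phi}
\Phi=\Pi(px^{(m)},y^\pm)\prod_{j=1}^m[x^{(j)}]^{-L_j}R_j(x^{(j)},x^{(j-1)})\,\Delta(x^{(j)})\,\Omega(x^{(j)})\,d^*x^{(j)}.
\end{equation}
When $m=1$, the substitution $x^{(1)}=1/(px)$ turns it into a constant multiple of \eqref{mim}. We also write $R_{m+1}$ for the factor $\Pi(px^{(m)},y^\pm)$.

As in \cite{Mi1}, a cycle is a contour on which the integration variables may be shifted. To make this precise, put for $\sigma\in\{\pm1\}^j$
$$v(z)=t^{-1/2}\,\frac{1-tz}{1-z},\qquad B_\sigma(x)=\prod_{a<b}v(x_a^{\sigma_a}x_b^{\sigma_b}).$$
Let $\Phi_{j,\sigma}$ be $\Phi$ with $R_{j+1}$ replaced by $B_\sigma(x^{(j)})\,T_{x^{(j)}}^{\sigma/2}R_{j+1}$. We call $\mathcal C$ a \emph{cycle} if, for fixed branches of the powers, $\Phi_{j,\sigma}$ and $T_{x^{(j)}}^{-\sigma/2}\Phi_{j,\sigma}$ have the same integral over $\mathcal C$ for all $j$ and $\sigma$. By Cauchy's theorem, a closed contour that can be rescaled in this way without meeting a pole is a cycle. One contour is used for $y$ and for its shifts in $E$.

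\begin{thm}
For $\lambda\in\mathbb C^m$ and every cycle $\mathcal C$,
$$E\int_{\mathcal C}\Phi=c_\lambda\int_{\mathcal C}\Phi .$$
\end{thm}

Suppose that $k$ is an integer and that the $2n$ numbers $y^\pm$ have distinct arguments. Choose $w=(y_{i_1}^{\pm1},\dots,y_{i_m}^{\pm1})$, with distinct indices and arbitrary signs. For $M$ large and $\delta>0$ small, let $C_w$ be the product of the curves
$$x_a^{(j)}=(w_{\tau(a)}e^{\xi})^{\epsilon_j}\qquad(1\le a\le j\le m),$$
where $\xi$ runs over the boundary of the rectangle $|\operatorname{Re}\xi|\le(m+1-j)M$, $|\operatorname{Im}\xi|\le(m+1-j)\delta$.

\begin{thm}
Let $k$ be a positive integer. Each $C_w$ is a cycle, and $\int_{C_w}\Phi$ is $w_1^{\lambda_1}\cdots w_m^{\lambda_m}$ times a rational function of $y$. For generic $\lambda$ these $2^mn!/(n-m)!$ solutions are linearly independent. If moreover $m=n$, each of them is an eigenfunction of every $q$-difference operator with rational coefficients that commutes with $E$.
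\end{thm}

For a partition $\lambda$ with at most $m$ parts, define the positive number
$$d_\lambda=\frac{p^{\,e(\lambda)}}{\phi(t)^{m(m+1)/2}}\prod_{a=1}^m\phi(q^{\lambda_a}t^{m+1-a})\prod_{1\le a<b\le m}\phi(U_a/U_b)\,\phi(U_aU_b),$$
where $e(\lambda)=|\lambda|+2\sum_{a<b\le m,\ a+b>m+1}(\lambda_a-\lambda_b)$. Let $C$ be the torus on which all $x_a^{(j)}$ have the same small modulus.

\begin{thm}
If $\lambda$ is a partition with at most $m$ parts, then
$$\int_C\Phi=d_\lambda P_\lambda(y).$$
\end{thm}

Finally we replace the series $R_j$ by integrals of products. Write
$$\int f(\omega)\,dJ_c(\omega)=\sum_{l\ge0}\frac{(c)_l}{(q)_l}\,f(q^l).$$
Up to a constant, this is the Jackson integral of $f(\omega)(q\omega)_\infty/(c\omega)_\infty$ against $d_q\omega/\omega$ over $[0,1]$. It becomes a finite sum of residues when $c\in\{1,q^{-1},q^{-2},\dots\}$.

For each $j$ separately, introduce variables $z^{(a)}=(z^{(a)}_1,\dots,z^{(a)}_{2a})$ for $1\le a<j$, and put $z^{(j)}=p_j\,(x^{(j)},x^{(j-1)})$. Introduce also variables $\omega_i,\omega_{il},\omega'_{il}$ with the measure
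\begin{align*}
d\mathfrak m_j={}&\prod_{1\le i<j}\omega_i^{\alpha_{ji}}\,dJ_{q/t}(\omega_i)
\prod_{1\le i<l\le j}\omega_{il}^{2k(l-i)+1-k}\,dJ_{t/q}(\omega_{il})\\
&\times\prod_{1\le i<l<j}(\omega'_{il})^{2k(l-i)+1}\,dJ_{t/q}(\omega'_{il}).
\end{align*}
Set
\begin{gather*}
V_a=\prod_{i\le a}\omega_i^{\epsilon_j}\prod_{i\le a<l\le j}\omega_{il}\prod_{i\le a<l<j}\omega'_{il},\\
\Psi_j=\phi(t)^{(j-1)^2}\prod_{a=1}^{j-1}\frac{\Pi(z^{(a+1)},1/z^{(a)})\,\Delta(z^{(a)})}{1-V_a[z^{(a)}]}\,d^*z^{(a)}.
\end{gather*}

\begin{thm}
For all $0<q,t<1$ and every partition $\lambda$ with at most $m\le n$ parts,
$$d_\lambda P_\lambda(y)=\int\prod_{j=1}^md\mathfrak m_j\oint\Pi(px^{(m)},y^\pm)\prod_{j=1}^m[x^{(j)}]^{-L_j}\Delta(x^{(j)})\,\Omega(x^{(j)})\,\Psi_j\,d^*x^{(j)}.$$
For fixed $\omega$, the inner integral is taken over a small torus on which the modulus is constant in each group of variables, $|z^{(a+1)}_i|<|z^{(a)}_l|$, and $|V_a[z^{(a)}]|<1$.
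\end{thm}

This integral has $m(m+1)(4m-1)/6$ variables. The partition enters it only through the monomials $[x^{(j)}]^{-L_j}(\omega_1\cdots\omega_{j-1})^{2\lambda_{\tau(j)}}$. For $m=1$ it is the formula of \cite[Theorem 2]{Mi1}.

\section{Proof of Theorem 1}

We first state the results to be quoted. Put $\eta(z)=\phi(tz)/\phi(z)$. By \cite[VI (4.13), VI.7 Ex.~4, VI (9.5), VI.9 Ex.~1]{Mac2},
\begin{equation}\label{A1}
\Pi(x,z)=\sum_\mu b_\mu P^A_\mu(x)P^A_\mu(z),\qquad
\sum_\nu\beta_\nu P^A_{\nu^2}(x)=\prod_{a<b}\frac{(tx_ax_b)_\infty}{(x_ax_b)_\infty},
\end{equation}
and, in $j$ variables,
\begin{equation}\label{A2}
\begin{gathered}
\oint P^A_\mu(x)P^A_\kappa(1/x)\,\Delta(x)\,d^*x=\delta_{\mu\kappa}h_\mu,\\
h_\mu=\prod_{a<b\le j}\eta(q^{\mu_a-\mu_b}t^{b-a}),\qquad
b_\mu h_\mu=\prod_{a=1}^j\frac{\phi(q^{\mu_a}t^{j+1-a})}{\phi(t)}.
\end{gathered}
\end{equation}
The $P^A_\mu$ have nonnegative coefficients, and the factors $\phi$ in \eqref{Rj} grow at most geometrically in $\nu$. So \eqref{A1} shows that \eqref{Rj} converges near the origin.

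Let $\langle f\rangle$ be the mean of $f(y)$ on the unit torus for the weight $\prod_{\alpha}(y^\alpha)_\infty/(ty^\alpha)_\infty$, where $\alpha$ runs over the roots of $C_n$. Macdonald's orthogonality relation and the norm formula proved by Cherednik \cite{Mac1,Che} read
\begin{equation}\label{norm}
\langle P_\mu P_\kappa\rangle=\delta_{\mu\kappa}\frac{N_\mu}{N_0},\qquad
N_\mu=\prod_{a\le n}\eta(u_a)\prod_{a<b\le n}\eta(u_a/u_b)\eta(u_au_b),
\end{equation}
with $u_a=q^{\mu_a}t^{n+1-a}$. By Rains and Vazirani \cite[\S4]{RV}, $\langle P^A_\mu(y^\pm)\rangle=0$ unless $\mu=\nu^2$, and
\begin{equation}\label{RV}
b_{\nu^2}\langle P^A_{\nu^2}(y^\pm)\rangle=\beta_\nu\prod_i\frac{(t^{2n+2-2i})_{\nu_i}}{(qt^{2n+1-2i})_{\nu_i}}.
\end{equation}

Write $\chi(u)=u^{1/2}+u^{-1/2}$, with the convention $(q^\alpha)^{1/2}=q^{\alpha/2}$, and put $\gamma_d=\prod_{i=1}^d\chi(t^i)$. For $x=(x_1,\dots,x_j)$ define an operator of type $D_j$ by
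$$D_x(s)=\sum_{\sigma\in\{\pm1\}^j}s^{|\sigma|/2}B_\sigma(x)\,T_x^{\sigma/2},\qquad|\sigma|=\sigma_1+\dots+\sigma_j.$$
For $j=0$ it is the identity.

\begin{lem}
For $x=(x_1,\dots,x_j)$ with $j\le n$,
$$E\,\Pi(px,y^\pm)=t^{n(n+1)/4}\gamma_{n-j}\,D_x(t^n)\,\Pi(px,y^\pm).$$
\end{lem}

\begin{proof}
Put $g(z)=(t^{1/2}-z)/(1-t^{1/2}z)$ and $G(z)=\prod_ig(zy_i)g(z/y_i)$. Then $g(z)g(1/z)=G(z)G(1/z)=1$. After division by $t^{n(n+1)/4-jn/2}\,\Pi(t^{-1/2}x,y^\pm)$, the claim becomes $S_{n,j}=\gamma_{n-j}S'_{n,j}$, where
$$S_{n,j}=\sum_{a}\prod_{i\le l}v(y_i^{a_i}y_l^{a_l})\prod_{b,i}g(x_by_i^{a_i}),\qquad
S'_{n,j}=\sum_\sigma B_\sigma(x)\prod_{\sigma_b=1}G(x_b).$$
For $j=0$ this is $E1=c_0$. We use induction on $j$, and regard both sides as rational functions of $x_j$. They are bounded at infinity. The poles of $S'_{n,j}$ at $x_j=x_b$ cancel by symmetry. Those at $x_j=1/x_b$ cancel between the terms $\sigma_b=\sigma_j=1$ and $\sigma_b=\sigma_j=-1$, because $G(x_b)G(1/x_b)=1$.

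There remain simple poles at $x_j=t^{-1/2}y_i^{\pm1}$. By Weyl invariance in $y$ it suffices to consider $x_j=t^{-1/2}/y_n$. At this point $g(x_jz)=v(y_n/z)$ and $v(x_jz)=g(y_n/z)$. Only terms with $a_n=1$, respectively $\sigma_j=1$, are singular. Hence the coefficients of the singular factor $g(x_jy_n)$ in $S_{n,j}$ and $S'_{n,j}$ are
$$v(y_n^2)\prod_{i<n}v(y_ny_i)v(y_n/y_i)\prod_{b<j}g(x_by_n)$$
times $S_{n-1,j-1}$ and $S'_{n-1,j-1}$, respectively. By induction the residues of the two sides agree, so their difference does not depend on $x_j$. At $x_j=0$ we have
$$S_{n,j}=t^{n/2}S_{n,j-1},\qquad S'_{n,j}=t^{n/2}\chi(t^{n-j+1})S'_{n,j-1},$$
so the difference is zero.
\end{proof}

The operator $D_x(s)$ acts on symmetric formal power series and does not lower degrees. Its degree-preserving part is obtained by replacing $v(x_ax_b)$ with $t^{-1/2}$ and $v(1/x_ax_b)$ with $t^{1/2}$. This part is a generating function of Macdonald's operators of type $A$. By \cite[VI (4.15)]{Mac2} it multiplies $P^A_\mu$ by
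$$e_\mu(s)=\prod_{a=1}^j\chi(sq^{\mu_a}t^{1-a}).$$
So for generic $s$ there is a unique symmetric series
$$F_\mu(x;s)=P^A_\mu(x)+\text{higher degrees},\qquad D_x(s)F_\mu=e_\mu(s)F_\mu.$$
Its coefficients are rational in $s$, with poles only where two of the $e_\kappa(s)$ coincide.

Assume for the moment that $q$ and $t$ are algebraically independent. Call $s$ \emph{$j$-regular} if $s=q^ct^d$ with integers $c,d$ such that $d\ge j$ or $d<0$. Then $e_\mu(s)$ is a monomial times $\prod_a(1+q^{\pm(c+\mu_a)}t^{d_a})$, with distinct positive $d_a$ that do not depend on $\mu$. The factors can be read off successively from the lowest power of $t$. So the $e_\mu(s)$ are distinct and all $F_\mu(x;s)$ are defined. Likewise the $c_\mu$ are distinct.

Define
$$R(X;s)=\sum_\nu\beta_\nu\prod_i\frac{(s^2t^{2-2i})_{\nu_i}}{(qs^2t^{1-2i})_{\nu_i}}\,P^A_{\nu^2}(pX).$$

\begin{lem}
Let $q,t$ be algebraically independent, $x=(x_1,\dots,x_j)$ and $z=(z_1,\dots,z_{j-1})$. If $j\le n$, then
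\begin{equation}\label{cauchy}
\Pi(px,y^\pm)=\sum_{\ell(\mu)\le j}p^{|\mu|}b_\mu F_\mu(x;t^n)P_\mu(y).
\end{equation}
If $s$ is generic or $j$-regular, then
\begin{equation}\label{bilinear}
R(x,z;s)=\sum_{\ell(\mu)<j}p^{2|\mu|}b_\mu\frac{M_\mu}{M_0}F_\mu(x;s)F_\mu(z;s),
\end{equation}
where, with $u_a=sq^{\mu_a}t^{1-a}$ and $\mu_j=0$,
$$M_\mu=\prod_{a<b<j}\eta(u_au_b)\prod_{a<j}\phi(tu_au_j).$$
\end{lem}

\begin{proof}
Expand $\Pi(px,y^\pm)=\sum_\mu G_\mu(x)P_\mu(y)$. By Lemma 1, the operator $t^{n(n+1)/4}\gamma_{n-j}D_x(t^n)$ multiplies $G_\mu$ by $c_\mu$. Its diagonal entries are the $c_\kappa$ with $\ell(\kappa)\le j$. Hence $G_\mu=0$ if $\ell(\mu)>j$, and otherwise $G_\mu$ is a multiple of $F_\mu(x;t^n)$. The multiple is the coefficient of $P^A_\mu(x)y^\mu$, since $P_\kappa(y)$ does not contain $y^\mu$ when $|\kappa|<|\mu|$. By \eqref{A1} it equals $p^{|\mu|}b_\mu$. This proves \eqref{cauchy}.

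By \eqref{A1} and \eqref{RV},
$$R(x,z;t^n)=\langle\Pi(px,y^\pm)\,\Pi(pz,y^\pm)\rangle\qquad(n\ge j).$$
Insert \eqref{cauchy} twice and use \eqref{norm}. This gives \eqref{bilinear} at $s=t^n$, with coefficients $p^{2|\mu|}b_\mu^2N_\mu/N_0$. For $a<j$, the factor $\eta(u_a)$ and the factors of $N_\mu$ with $b\ge j$ telescope:
$$\prod_{|e|\le n+1-j}\eta(u_at^e)=\frac{\phi(tu_au_j)}{\phi(u_a/u_j)}.$$
Thus \eqref{A2} in $j-1$ variables gives $b_\mu N_\mu/N_0=M_\mu/M_0$.

So \eqref{bilinear} holds at $s=t^n$ for every $n\ge j$. The Taylor coefficients of both sides are rational in $s$, so it holds identically. No coefficient has a pole at a $j$-regular $s$. Indeed, the exponent of $t$ is then odd in $s^2t^{1-2i}$, and has absolute value at least $3$ in each $u_au_b$ with $a<b\le j$.
\end{proof}

For $\ell(\mu)<j$, the eigenvalues of $F_\mu(x;s)$ and $F_\mu(z;s)$ differ by the factor $\chi(st^{1-j})$. Hence \eqref{bilinear} implies
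$$D_x(s)R(x,z;s)=\chi(st^{1-j})\,D_z(s)R(x,z;s).$$
By rationality of the coefficients this holds for all $q,t$ and generic $s$.

Put $s_j=U_{\tau(j)}^{\epsilon_j}t^{j-1}$ for $j\le m$, and $s_{m+1}=t^n$. The elementary relations
\begin{equation}\label{refl}
\frac{(z)_l}{(qz/t)_l}=\frac{\phi(q^lz)}{\phi(z)}=p^{-2l}\,\frac{\phi(q^{-l}t/z)}{\phi(t/z)}
\end{equation}
show that
\begin{equation}\label{Z}
R_j(X)=Z_j\,R(X;s_j),\qquad Z_j=\prod_{i<j}\phi(q^{\alpha_{ji}}).
\end{equation}
Therefore, first for generic $\lambda$ and then by continuity,
\begin{equation}\label{kernel}
D_{x^{(j)}}(s_j)R_j=\chi(U_{\tau(j)})\,D_{x^{(j-1)}}(s_j)R_j\qquad(1\le j\le m).
\end{equation}
Since $\tau(j)-\tau(j+1)=\epsilon_jj$ for $j<m$, we also have
\begin{equation}\label{ss}
s_js_{j+1}=q^{-L_j}t^{j-1}\qquad(1\le j\le m).
\end{equation}

It remains to find the adjoint of $D_x(s)$. Apart from a factor $t^{-1/2}$, a pair with $(\sigma_a,\sigma_b)=(1,1)$, $(-1,-1)$ or $(1,-1)$ contributes to $B_\sigma\Delta\Omega$, respectively,
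\begin{equation}\label{pairs}
\frac{(qx_ax_b/t)_\infty}{(qtx_ax_b)_\infty},\qquad
t\,\frac{(x_ax_b/t)_\infty}{(tx_ax_b)_\infty},\qquad
\frac{(qx_a/x_b)_\infty(x_b/x_a)_\infty}{(qtx_a/x_b)_\infty(tx_b/x_a)_\infty},
\end{equation}
times a factor invariant under $T_x^{\sigma/2}$. Consequently
$$T_x^{-\sigma/2}(B_\sigma\Delta\Omega)=t^{-(j-1)|\sigma|/2}B_{-\sigma}\Delta\Omega.$$
With \eqref{ss}, this gives
\begin{equation}\label{adj}
\int\bigl(D_x(s_{j+1})f_1\bigr)f_2\,[x]^{-L_j}\Delta\Omega\,d^*x
=\int f_1\bigl(D_x(s_j)f_2\bigr)[x]^{-L_j}\Delta\Omega\,d^*x,
\end{equation}
provided the shift $T_x^{-\sigma/2}$ may be made in the term indexed by $\sigma$ on the left.

Now let $I_j$ be the integral over $\mathcal C$ of $\Phi$ with $R_{j+1}$ replaced by $D_{x^{(j)}}(s_{j+1})R_{j+1}$, so that $I_0=\int_{\mathcal C}\Phi$. Because $\mathcal C$ is a cycle, \eqref{adj} moves the operator from $R_{j+1}$ to $R_j$. Then \eqref{kernel} gives $I_j=\chi(U_{\tau(j)})I_{j-1}$. By Lemma 1,
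$$EI_0=t^{n(n+1)/4}\gamma_{n-m}I_m=t^{n(n+1)/4}\gamma_{n-m}\prod_{a=1}^m\chi(U_a)\,I_0=c_\lambda I_0.$$
Theorem 1 is proved.\qed

\section{Proof of Theorem 2}

In this section $k$ is an integer, so $\Delta$ and $\Omega$ are Laurent polynomials.

\begin{lem}
$R_j(X)$ is a polynomial in $X$ and $U_{\tau(j)}$, divided by a product of distinct factors $1-q^lX_aX_b$ $(a<b,\ l\in\mathbb Z)$ that does not depend on $\lambda$. At $U_{\tau(j)}=0$ it equals $\prod_{a<b}(p_j^2X_aX_b)_k^{-1}$.
\end{lem}

\begin{proof}
Put $\zeta_i=q^{\nu_i}t^{2(j-i)-1}$. The product of the factors $\phi$ in \eqref{Rj} is a symmetric polynomial in the $\zeta_i^{\epsilon_j}$. It is also a polynomial in $U_{\tau(j)}$, with constant term $1$.

Macdonald's operators of type $A$ in $2j-1$ variables act on $P^A_{\nu^2}$ by the elementary symmetric functions of $(t\zeta_1,\zeta_1,\dots,t\zeta_{j-1},\zeta_{j-1},1)$. The last of these operators is an invertible shift. For $l\in\mathbb Z$, the $l$-th power sum of this list is $1+(1+t^l)\sum_i\zeta_i^l$. Hence, by \eqref{A1}, $R_j$ results from applying a polynomial in these operators and the inverse shift to $\prod_{a<b}(p_j^2X_aX_b)_k^{-1}$. Each operator preserves the space of symmetric rational functions with denominators of the stated form, because the poles at $X_a=X_b$ cancel by symmetry.
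\end{proof}

During any of the rescalings in the definition of a cycle, a pole can occur only if one of
$$x_a^{(m)}y_i^{\pm1},\qquad x_a^{(j)}x_b^{(j-1)},\qquad x_a^{(j)}(x_b^{(j)})^{\pm1}\quad(a\ne b\text{ in the last case})$$
lies in a fixed compact subset of $\mathbb R_{>0}$. On $C_w$, for small $\delta$, only $x_a^{(m)}w_{\tau(a)}$ and $x_a^{(j)}x_a^{(j-1)}$ can be positive. When they are, their logarithm has absolute value at least $M$. So $C_w$ is a cycle for large $M$.

Integrate over $x^{(1)},\dots,x^{(m)}$ in this order. The only poles inside the curve of $x_a^{(j)}$ are simple. They lie at $x_a^{(j)}\in q^{\mathbb Z}/x_a^{(j+1)}$ for $j<m$, and at $x_a^{(m)}=q^{-l}/(pw_{\tau(a)})$ with $0\le l<k$. Since $-\sum_{j\ge a}\epsilon_jL_j=\lambda_{\tau(a)}$, we obtain
$$\int_{C_w}\Phi=p^{m\lambda_1}\,w_1^{\lambda_1}\cdots w_m^{\lambda_m}\,H,\qquad
H\in\mathbb C(y)[\,q^{L_m},q^{\pm L_1},\dots,q^{\pm L_{m-1}}].$$

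To see that $H\ne0$, set $q^{L_m}=0$. Then all $U_a$ vanish, and each $R_j$ with $j\le m$ becomes the product in Lemma 3. The surviving residues are at
$$px_a^{(m)}w_{\tau(a)}=1,\qquad p_{j+1}^2x_a^{(j)}x_a^{(j+1)}=q^{-l_{aj}}\quad(0\le l_{aj}<k).$$
The residue with all $l_{aj}=0$ is a product of nonzero factors. For any other residue, take the largest $j$ with some $l_{aj}>0$. Its exponent of $q^{L_j}$ is larger by $\sum_al_{aj}$, so it cannot cancel the first one.

Thus the integrals are nonzero for generic $\lambda$. Their exponents in $y$ are then distinct modulo $\mathbb Z^n$, which proves linear independence.

Let $m=n$. By Weyl invariance we may take $w=y$. Expand a nonzero solution of $Ef=c_\lambda f$ in $y^\lambda\mathbb C(y)$ in the region $|y_1|\gg\dots\gg|y_n|\gg1$. If its leading monomial is $y^{\lambda+\kappa}$, then $c_{\lambda+\kappa}=c_\lambda$, which forces $\kappa=0$ for generic $\lambda$. So these solutions form a line, and every commuting operator with rational coefficients preserves it. Theorem 2 is proved.\qed

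\section{Proof of Theorems 3 and 4}

Let $\lambda$ be a partition. Define $\lambda^{(m)}=\lambda$ and
$$\lambda^{(j-1)}=(\lambda^{(j)}_1-\lambda^{(j)}_j,\ \dots,\ \lambda^{(j)}_1-\lambda^{(j)}_2).$$
Then $\lambda_1^{(j)}=L_j$. By \eqref{ss}, the two lists
\begin{equation}\label{lists}
\bigl(s_{j+1}q^{\lambda^{(j)}_a}t^{1-a}\bigr)_{a\le j}\quad\text{and}\quad\bigl(s_jq^{\lambda^{(j-1)}_a}t^{1-a}\bigr)_{a\le j}
\end{equation}
are obtained from each other by inverting the entries and reversing the order. By descending induction, the second consists of the $U_{\tau(i)}^{\epsilon_j}$ with $i\le j$, and $U_{\tau(j)}^{\epsilon_j}$ comes last. Note also that
\begin{equation}\label{ineq}
j\le n+1-\tau(j)\qquad\text{if }\epsilon_j=-1.
\end{equation}
So each $s_j$ with $j\le m$ is $j$-regular when $q,t$ are algebraically independent.

\begin{lem}
Let $q,t$ be algebraically independent. On a small torus in $j$ variables,
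$$\oint F_\mu(x;s_{j+1})F_{\lambda^{(j-1)}}(x;s_j)\,[x]^{-L_j}\Delta(x)\Omega(x)\,d^*x=\delta_{\mu,\lambda^{(j)}}\,h_{\lambda^{(j)}}.$$
\end{lem}

\begin{proof}
By homogeneity only finitely many terms of the two series contribute. The shift in \eqref{adj} is allowed. Indeed, the first two expressions in \eqref{pairs} are holomorphic near the origin, and the third is holomorphic for $1\le|x_a/x_b|\le1/q$. By \eqref{lists} we have $e_{\lambda^{(j-1)}}(s_j)=e_{\lambda^{(j)}}(s_{j+1})$. Since the $e_\mu(s_{j+1})$ are distinct, the integral vanishes for $\mu\ne\lambda^{(j)}$.

For $\mu=\lambda^{(j)}$ only the lowest terms contribute. As $[x]^{-L_j}P^A_{\lambda^{(j-1)}}(x)=P^A_{\lambda^{(j)}}(1/x)$, the value is given by \eqref{A2}.
\end{proof}

Keep $q,t$ algebraically independent. Start from $R_1=1=F_0(x^{(1)};s_1)$, and integrate over $x^{(1)},\dots,x^{(m)}$ in turn. At each step expand the next kernel by \eqref{Z} and Lemma 2. Lemma 4 then selects a single term, and we find
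$$\int_C\Phi=\Gamma_2\cdots\Gamma_m\;p^{|\lambda|}b_\lambda h_\lambda\,P_\lambda(y),\qquad
\Gamma_j=p^{2|\mu|}\,\frac{Z_jM_\mu}{M_0}\prod_{a<j}\frac{\phi(u_a/u_j)}{\phi(t)}.$$
In $\Gamma_j$ we have $\mu=\lambda^{(j-1)}$, and $(u_a)$ is the second list in \eqref{lists}.

If $\epsilon_j=1$, then $M_0$ telescopes to $\prod_{a<j}\phi(u_j^2t^{2a})=Z_j$. If $\epsilon_j=-1$, then \eqref{refl} gives $p^{2|\mu|}M_\mu/M_0=M'_\mu/M'_0$, where
$$M'_\mu=\prod_{a<b<j}\eta(1/u_au_b)^{-1}\prod_{a<j}\phi(1/u_au_j),\qquad
M'_0=\prod_{a<j}\phi(u_j^{-2}t^{1-2a})=Z_j.$$

Fix $i<l$ and put $z=U_{\tau(i)}U_{\tau(l)}$. This pair contributes $\phi(tz)$ to $\Gamma_l$ if $\epsilon_l=1$, and $\phi(z)$ if $\epsilon_l=-1$. It contributes $\eta(z)^{\epsilon_j}$ to each $\Gamma_j$ with $j>l$. The signs alternate and $\epsilon_m=-1$, so the total is $\phi(z)$ in both cases. The factors $\phi(u_a/u_j)$ give each $\phi(U_a/U_b)$ with $a<b$ exactly once. The exponent of $p$ is $|\lambda|+2\sum_{\epsilon_j=1}|\lambda^{(j-1)}|=e(\lambda)$. With \eqref{A2} for $b_\lambda h_\lambda$, the constant is $d_\lambda$. This proves Theorem 3 for algebraically independent $q,t$.

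To reach all $q,t$, we show that the integral is a finite sum. For $\boldsymbol\nu=(\nu^{(2)},\dots,\nu^{(m)})$ with $\ell(\nu^{(j)})<j$, let $I_{\boldsymbol\nu}$ be the integral over $C$ of $\Phi$ with each $R_j(X)$, $2\le j\le m$, replaced by $\beta_{\nu^{(j)}}P^A_{(\nu^{(j)})^2}(p_jX)$.

\begin{lem}
For all $0<q,t<1$, we have $I_{\boldsymbol\nu}=0$ unless $\nu_1^{(j)}\le L_j+L_{j-1}$ for every $j$. If these inequalities hold, then $0<q^{\alpha_{ji}+\epsilon_j\nu_i^{(j)}}\le t^3$.
\end{lem}

\begin{proof}
The coefficient of $P^A_\mu$ in $P^A_\kappa P^A_\rho$ vanishes unless $\kappa\subset\mu$ and $\mu_1\le\kappa_1+\rho_1$. The same is true of the coefficient of $P^A_\kappa(x)P^A_\rho(z)$ in $P^A_\mu(x,z)$ \cite[VI.7]{Mac2}.

Let $f$ be a symmetric power series in $j$ variables and suppose $\kappa_1>L_j$. Then the expansion of $fP^A_\kappa$ does not contain $P^A_{(L_j,\dots,L_j)}=[x]^{L_j}$. Hence $\oint fP^A_\kappa\,[x]^{-L_j}\Delta\,d^*x=0$ by \eqref{A2}. Applying this to $x^{(j)}$ and to $x^{(j-1)}$ gives the first claim.

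The second claim is clear if $\epsilon_j=1$. If $\epsilon_j=-1$, it follows from $L_j+L_{j-1}\le2\lambda_{\tau(j)}$ and \eqref{ineq}.
\end{proof}

What we have proved can now be written as
\begin{equation}\label{finite}
\sum_{\boldsymbol\nu}I_{\boldsymbol\nu}\prod_{1\le i<j\le m}\phi\bigl(q^{\alpha_{ji}+\epsilon_j\nu_i^{(j)}}\bigr)=d_\lambda P_\lambda(y),
\end{equation}
summed over the finite set in Lemma 5. Both sides are continuous on $0<q,t<1$, so \eqref{finite} holds everywhere there. Theorem 3 is proved.\medskip

For Theorem 4, fix $j$ and expand the factors $(1-V_a[z^{(a)}])^{-1}$ of $\Psi_j$ in geometric series. Write the summation indices as $\nu_a-\nu_{a+1}$, where $\nu$ is a partition with $\nu_j=0$. Put $\kappa_{il}=q^{\nu_i-\nu_l}t^{2(l-i)}$. By \eqref{A1} and \eqref{A2},
$$\oint\Pi(x,1/z)P^A_\mu(z)\Delta(z)\,d^*z=b_\mu h_\mu P^A_\mu(x).$$
Using this for $z^{(1)},\dots,z^{(j-1)}$ in turn, as in \cite{AOS}, we get
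\begin{multline*}
\oint\prod_{a=1}^{j-1}[z^{(a)}]^{\nu_a-\nu_{a+1}}\,\Pi(z^{(a+1)},1/z^{(a)})\Delta(z^{(a)})\,d^*z^{(a)}\\
=\phi(t)^{-j(j-1)}\prod_{i<l\le j}\phi(\kappa_{il})\phi(\kappa_{il}/t)\;P^A_{\nu^2}(z^{(j)}).
\end{multline*}
Grouping the boxes in each row of $\nu$ by leg length gives
$$\beta_\nu=\prod_{i\le l<j}\frac{\phi(\kappa_{i,l+1}/t)}{\phi(t\kappa_{il})}.$$
Therefore the term of $\oint\Psi_j$ indexed by $\nu$ is $\beta_\nu P^A_{\nu^2}(z^{(j)})$ multiplied by
\begin{equation}\label{mult}
\prod_{i<j}\omega_i^{\epsilon_j\nu_i}\prod_{i<l\le j}\phi(\kappa_{il})\,\omega_{il}^{\nu_i-\nu_l}\prod_{i<l<j}\phi(t\kappa_{il})\,(\omega'_{il})^{\nu_i-\nu_l}.
\end{equation}

The geometric series converge uniformly on the torus, so we may integrate over the $x^{(j)}$ term by term. This produces the $I_{\boldsymbol\nu}$, and by Lemma 5 only finitely many terms survive. To each of them we apply the $q$-binomial theorem in the forms
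$$\sum_{l\ge0}\frac{(q/t)_l}{(q)_l}z^l=\phi(z)\quad(|z|<1),\qquad
\sum_{l\ge0}\frac{(t/q)_l}{(q)_l}(qz/t)^l=\frac1{\phi(z)}\quad(|qz/t|<1).$$
The convergence conditions hold by Lemma 5 and because $\kappa_{il}\le t^2$ for $i<l$. The integrals over $\omega_{il}$ and $\omega'_{il}$ cancel the factors $\phi(\kappa_{il})$ and $\phi(t\kappa_{il})$ in \eqref{mult}. The integral over $\omega_i$ gives $\phi(q^{\alpha_{ji}+\epsilon_j\nu_i})$. So the right-hand side of Theorem 4 equals the left-hand side of \eqref{finite}. Theorem 4 is proved.\qed

\end{document}
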